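\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gt}{\mathfrak t}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Douglas--Kroll--Hess Expansion]{On Convergence of the Douglas--Kroll--Hess Expansion for Dirac--Coulomb Operators}
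\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_0$ be a boundedly invertible self-adjoint operator and $W=B^*A$ a symmetric perturbation. By means of Kato's resolvent formula we show that the operator which block diagonalizes $T_0-\gamma W$ with respect to $\sgn(T_0)$ is analytic in $\gamma$, as a bounded operator on $\dom(|T_0|^{1/2})$, throughout the disk
$$
|\gamma|\,\sup_{s\in\R}\big\|A(T_0-is)^{-1}B^*\big\|<1 .
$$

We apply this to the Dirac--Coulomb operator
$$
-i\boldsymbol\alpha\cdot\nabla+\beta-\gamma|x|^{-1}
$$
and prove that its Douglas--Kroll--Hess expansion converges in the norm resolvent sense, at a geometric rate, for $|\gamma|<\sqrt3/2$. This covers all nuclear charges $Z\le118$, that is, the entire periodic table; convergence was previously known for $Z\le62$. The result extends to many electrons and to well separated nuclei. We also prove that the radius of convergence is strictly smaller than the critical coupling $\gamma=1$.
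\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper develops an abstract method for controlling, in the square root domain of an unperturbed operator, the transformation that separates the positive and negative spectrum of a perturbed one. We use it to settle, for every known element, the convergence problem for the Douglas--Kroll--Hess (DKH) expansion of the Dirac--Coulomb operator
\begin{equation}\label{1.1}
D_\gamma=D_0-\gamma|x|^{-1},\quad D_0=-i\boldsymbol\alpha\cdot\nabla+\beta,
\end{equation}
in $L^2(\R^3)^4$. A nucleus of charge $Z$ corresponds to $\gamma\approx Z/137.036$.

The problem is as follows. Put $J=\sgn(D_0)$. For small real $\gamma$, the unitary operator
\begin{equation}\label{1.2}
U_\gamma=\big(J\sgn(D_\gamma)\big)^{1/2}
\end{equation}
maps the positive spectral subspace of $D_\gamma$ onto that of $D_0$. Hence $H_\gamma=U_\gamma D_\gamma U_\gamma^{-1}$ commutes with $J$, and its part in $\ker(J-I)$ is a two-component Hamiltonian with exactly the electronic spectrum of $D_\gamma$. (The free Foldy--Wouthuysen transformation, which turns $J$ into $\beta$ and commutes with $|D_0|$, plays no role in what follows and is omitted.) One expands the form of $H_\gamma$ in powers of the coupling constant and truncates,
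\begin{equation}\label{1.3}
\gh_\gamma=\sum_{n=0}^\infty\gamma^n\gh_n,\qquad \gh_\gamma^{(N)}=\sum_{n=0}^N\gamma^n\gh_n .
\end{equation}
The forms $\gh_\gamma^{(N)}$ are defined on $H^{1/2}(\R^3)^4$ for every $\gamma$. For which $\gamma$ do they define self-adjoint operators that converge to $H_\gamma$?

The expansion goes back to Douglas and Kroll \cite{DK74} and to Hess \cite{He86}. It is one of the standard tools of relativistic quantum chemistry (see \cite{NH12}, \cite{RW15}), where it is used mainly for heavy elements. The first-order truncation is the Brown--Ravenhall operator, whose critical coupling was found by Evans, Perry, and Siedentop \cite{EPS96}. The second-order truncation is the Jansen--Hess operator, studied by Brummelhuis, Siedentop, and Stockmeyer \cite{BSS02}. The formulation \eqref{1.2}, \eqref{1.3} is due to Siedentop and Stockmeyer \cite{SS06}, who proved norm resolvent convergence for $Z\le51$. Huber and Stockmeyer \cite{HS07} extended this to many electrons. The best result known to us is that of Cuenin \cite{Cu12}, who built on a method of Langer and Tretter \cite{LT01} to obtain exact block diagonalization for $Z\le124$ and convergence of the expansion for $Z\le62$. Thus gold, mercury, lead, and the actinides were not covered.

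Let $\gamma_{\rm DKH}$ be the radius of convergence of the series \eqref{1.3} in the space of bounded forms on $H^{1/2}(\R^3)^4$. We prove that
\begin{equation}\label{1.4}
\sqrt3/2\le\gamma_{\rm DKH}\le\gamma_*<1,
\end{equation}
where $\gamma_*$ is the smallest positive zero of an explicit function (numerically, $\gamma_*\approx0.9998$). For real $|\gamma|<\sqrt3/2$, and so for all $Z\le118$, we obtain
\begin{equation}\label{1.5}
\dom\big(|H_\gamma|^{1/2}\big)=H^{1/2}(\R^3)^4
\end{equation}
and norm resolvent convergence of the DKH Hamiltonians at a geometric rate. For $\gamma_*<\gamma<1$, infinitely many of the truncations are unbounded from below on the electronic subspace.

Two limitations should be stated. We do not decide convergence for $\sqrt3/2\le\gamma\le\gamma_*$. Moreover, as in \cite{SS06} and \cite{Cu12}, we treat the canonical transformation \eqref{1.2}. Implementations in chemistry use products of transformations. At higher orders the resulting formal series differ from \eqref{1.3} by conjugation with a formal unitary commuting with $J$, and we make no claim about those variants.

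Our method starts from an idea of Gesztesy, Hofmann, and Nichols \cite{GHN16}. They factor a perturbation as $W=B^*A$ through an auxiliary Hilbert space $\cK$ and insert Kato's resolvent formula \cite{Ka66} into the integral representation of the inverse square root. This exhibits the perturbed square root as an invertible multiplicative perturbation of the unperturbed one, which gives stability of its domain. (For Dirac operators, Kato's formula was used by Nenciu \cite{Ne76}.) We do the same with the sign function and arrive at
\begin{equation}\label{1.6}
\sgn(T_0-\gamma W)=J+2\gamma\Psi(I-\gamma\bK)^{-1}\Phi .
\end{equation}
Here $J=\sgn(T_0)$, and $\bK$ is unitarily equivalent to multiplication by $A(T_0-is)^{-1}B^*$ in $L^2(\R;\cK)$.

In \cite{GHN16}, invertibility comes from the correction term being small at large energies. The Coulomb potential scales like the kinetic energy, so this is not available here. We replace smallness by the identity
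\begin{equation}\label{1.7}
2\Phi J\Psi=\bK-\Sigma\bK\Sigma ,
\end{equation}
in which $\Sigma$ is a self-adjoint unitary operator. It turns the resolvent of $J\sgn(T_0-\gamma W)$ on the negative half-axis into the resolvent of a convex combination of $\bK$ and $\Sigma\bK\Sigma$. Inverting an expression like \eqref{1.6} by modifying $\bK$ is a familiar device in Wiener--Hopf factorization \cite{BGK79}. Finally, we use the freedom to choose $\cK$. An equivalent norm on $L^2(\R^3)^4$ lowers the constant in Hardy's inequality for $D_0$ from $2$ to $2/\sqrt3$.

Section \ref{s2} contains the abstract theory, with Theorems \ref{t2.4} and \ref{t2.5} as its main results. Section \ref{s3} treats atoms (Theorem \ref{t3.2}), molecules (Theorem \ref{t3.3}), and many electrons (Corollary \ref{c3.4}). The upper bound in \eqref{1.4} is proved in Section \ref{s4}.

We close with some notation. Hilbert spaces are complex and separable. Scalar products and forms are linear in their second argument. We write $\cB(X,Y)$ for the bounded operators from $X$ to $Y$, and $\sigma(\cdot)$, $\rho(\cdot)$ for spectrum and resolvent set. Square roots are principal branches, and identity operators next to scalars are usually suppressed.

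\section{Abstract Results on Block Diagonalization}\label{s2}

Our standing assumptions are the following.

\begin{hypothesis}\label{h2.1}
$(i)$ $T_0$ is self-adjoint in $\cH$ and $0\in\rho(T_0)$. We put $\Lambda=|T_0|$, $J=\sgn(T_0)$, $P_\pm=(I\pm J)/2$, and let $\cH_\sigma$, $\sigma\in\R$, be the scale of spaces with norms $\|f\|_\sigma=\|\Lambda^\sigma f\|_\cH$.\\
$(ii)$ $\cK$ is a Hilbert space, $A\in\cB(\cH_1,\cK)$, $B^*\in\cB(\cK,\cH)$, and $W=B^*A$ is symmetric in $\cH$ on the domain $\cH_1$.\\
$(iii)$ With $R_0(s)=(T_0-is)^{-1}$ and $K(s)=AR_0(s)B^*$, one has for some $\gamma_0>0$
\begin{equation}\label{2.1}
\|K(s)\|_{\cB(\cK)}\le1/\gamma_0,\quad s\in\R .
\end{equation}
\end{hypothesis}

We shall use two standard facts. First, for bounded operators $X,Y$, the operator $I+XY$ is boundedly invertible if and only if $I+YX$ is. Second, call $Y,Y'\in\cB(\cH_{1/2})$ \emph{formally adjoint} if $(f,Yg)_\cH=(Y'f,g)_\cH$ for $f,g\in\cH_{1/2}$. By duality and interpolation, $Y$ then extends to $\cH$ and
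\begin{equation}\label{2.2}
\|Y\|_{\cB(\cH)}\le\max\big\{\|Y\|_{\cB(\cH_{1/2})},\|Y'\|_{\cB(\cH_{1/2})}\big\}.
\end{equation}

Let $T_\gamma=T_0-\gamma W$ on $\cH_1$. Since $W$ is symmetric, duality and interpolation also show that $(f,T_\gamma g)_\cH$ extends to a bounded form $\gt_\gamma$ on $\cH_{1/2}$. For complex $|\gamma|<\gamma_0$, one has $is\in\rho(T_\gamma)$ for all $s\in\R$, and Kato's formula reads
\begin{equation}\label{2.3}
(T_\gamma-is)^{-1}=R_0(s)+\gamma R_0(s)B^*[I-\gamma K(s)]^{-1}AR_0(s).
\end{equation}
If $\gamma$ is also real, $T_\gamma$ is therefore self-adjoint and boundedly invertible. By Heinz's inequality,
\begin{equation}\label{2.4}
\dom\big(|T_\gamma|^{1/2}\big)=\cH_{1/2},\ \text{ with equivalent norms.}
\end{equation}

Next, define
\begin{equation}\label{2.5}
E(t)=\begin{cases}e^{-t\Lambda}P_+,&t>0,\\-e^{t\Lambda}P_-,&t<0,\end{cases}
\qquad\text{so that}\quad R_0(s)=\int_\R dt\,e^{ist}E(t).
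\end{equation}
For $F\in\cL:=L^2(\R;\cK)$ and $f\in\cH_{1/2}$, put
\begin{equation}\label{2.6}
\begin{aligned}
(\bK F)(t)&=A\int_\R dt'\,E(t-t')B^*F(t'),&\qquad (\Phi f)(t)&=AE(t)f,\\
\Psi F&=\int_\R dt'\,E(-t')B^*F(t'),& (\Sigma F)(t)&=\sgn(t)F(t).
\end{aligned}
\end{equation}
Both integrals converge absolutely in $\cH$. The first one defines an element of $L^2(\R;\cH_1)$, by Plancherel's theorem and $\|\Lambda R_0(s)\|\le1$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then $\|\bK\|_{\cB(\cL)}\le1/\gamma_0$, $\Phi\in\cB(\cH_{1/2},\cL)$, $\Psi\in\cB(\cL,\cH_{1/2})$, and
\begin{equation}\label{2.7}
2\Phi J\Psi=\bK-\Sigma\bK\Sigma .
\end{equation}
The function
\begin{equation}\label{2.8}
S_\gamma:=J+2\gamma\Psi(I-\gamma\bK)^{-1}\Phi\in\cB(\cH_{1/2}),\quad|\gamma|<\gamma_0,
\end{equation}
is analytic. For real $\gamma$, $S_\gamma$ is the restriction of $\sgn(T_\gamma)$ to $\cH_{1/2}$.
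\end{lemma}

\begin{proof}
Under the Fourier transform $\widehat F(s)=\int_\R dt\,e^{ist}F(t)$ one has
\begin{equation}\label{2.9}
\widehat{\bK F}=K\widehat F,\quad\widehat{\Phi f}=AR_0f,\quad\Psi F=\frac1{2\pi}\int_\R ds\,R_0(s)B^*\widehat F(s).
\end{equation}
This gives the bound on $\bK$. By the spectral theorem,
\begin{equation}\label{2.10}
\int_\R dt\,\big\|\Lambda^{1/2}E(t)g\big\|_\cH^2=\tfrac12\|g\|_\cH^2,\quad g\in\cH .
\end{equation}
Taking $g=\Lambda^{1/2}f$ shows that $\Phi$ is bounded. The Cauchy--Schwarz inequality and \eqref{2.10} give $|(\Lambda^{1/2}g,\Psi F)_\cH|\le2^{-1/2}\|B^*\|\,\|g\|_\cH\|F\|_\cL$ for $g\in\cH_{1/2}$. Hence $\Psi$ maps $\cL$ boundedly into $\cH_{1/2}$.

From \eqref{2.5} one reads off that
\begin{equation}\label{2.11}
E(t)JE(-t')=\begin{cases}E(t-t'),&tt'<0,\\0,&tt'>0.\end{cases}
\end{equation}
Thus $2E(t)JE(-t')=[1-\sgn(t)\sgn(t')]E(t-t')$. Applying this to $B^*F(t')$, integrating in $t'$, and applying $A$ yields \eqref{2.7}.

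Analyticity of \eqref{2.8} is clear. For real $\gamma$, the spectral theorem gives
\[
\sgn(T_\gamma)f=\lim_{L\to\infty}\frac1\pi\int_{-L}^Lds\,(T_\gamma-is)^{-1}f .
\]
Inserting \eqref{2.3} and using \eqref{2.9}, one obtains $\sgn(T_\gamma)f=S_\gamma f$ for $f\in\cH_{1/2}$.
\end{proof}

The next result is the central step. It does not require $S_\gamma-J$ to be small in norm.

\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.1} and let $\gamma\in\C$, $|\gamma|<\gamma_0$. Then, as an operator in $\cH_{1/2}$,
\begin{equation}\label{2.12}
\sigma(JS_\gamma)\cap(-\infty,0]=\emptyset .
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda\ge0$. By \eqref{2.8},
\[
JS_\gamma+\lambda=(1+\lambda)\Big[I+\frac{2\gamma}{1+\lambda}J\Psi(I-\gamma\bK)^{-1}\Phi\Big].
\]
This is boundedly invertible in $\cH_{1/2}$ if and only if $I+2\gamma(1+\lambda)^{-1}(I-\gamma\bK)^{-1}\Phi J\Psi$ is boundedly invertible in $\cL$. We multiply the latter operator from the left by $I-\gamma\bK$. By \eqref{2.7}, the result is
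\begin{equation}\label{2.13}
I-\gamma\bK+\frac{\gamma}{1+\lambda}(\bK-\Sigma\bK\Sigma)
=I-\gamma\Big[\frac{\lambda}{1+\lambda}\bK+\frac1{1+\lambda}\Sigma\bK\Sigma\Big].
\end{equation}
Since $\Sigma$ is unitary, the bracket on the right has norm at most $1/\gamma_0$. Hence \eqref{2.13} is boundedly invertible.
\end{proof}

By \eqref{2.12}, the Riesz--Dunford calculus in $\cB(\cH_{1/2})$ defines
\begin{equation}\label{2.14}
U_\gamma=(JS_\gamma)^{1/2},\quad|\gamma|<\gamma_0 .
\end{equation}
For real $\gamma$ this is the direct rotation of Davis \cite{Da58} (see also \cite[Sect.\ I.4.6]{Ka80}).

\begin{theorem}\label{t2.4}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ $U_\gamma$ and $U_\gamma^{-1}$ are analytic in $|\gamma|<\gamma_0$ with values in $\cB(\cH_{1/2})$ and, after extension by continuity, with values in $\cB(\cH)$.\\
$(ii)$ Let $\gamma$ be real and $P_\gamma=(I+\sgn(T_\gamma))/2$. Then $U_\gamma$ is unitary in $\cH$ and
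\begin{equation}\label{2.15}
U_\gamma=\big[P_+P_\gamma+P_-(I-P_\gamma)\big]\big[I-(P_+-P_\gamma)^2\big]^{-1/2}.
\end{equation}
The operator $H_\gamma=U_\gamma T_\gamma U_\gamma^{-1}$ satisfies $\sgn(H_\gamma)=J$, and, with equivalent norms,
\begin{equation}\label{2.16}
\dom\big(|H_\gamma|^{1/2}\big)=\dom\big(|T_0|^{1/2}\big).
\end{equation}
\end{theorem}

\begin{proof}
By upper semicontinuity of the spectrum, one contour in $\C\setminus(-\infty,0]$ serves for \eqref{2.14} locally in $\gamma$. Hence $U_\gamma^{\pm1}$ are analytic in $\cB(\cH_{1/2})$.

Let $\gamma$ be real. Then $Q=J\sgn(T_\gamma)$ is unitary in $\cH$, and both $Q$ and $Q^*=Q^{-1}$ are bounded in $\cH_{1/2}$. The operators $(Q+1)^{-1}$ and $Q(Q+1)^{-1}$ in $\cB(\cH_{1/2})$ are formally adjoint. By \eqref{2.2}, $-1$ lies in the resolvent set of $Q$ in $\cH$. So $Q$ has a unitary principal square root in $\cH$. It extends $U_\gamma$, because both roots are given by $\pi^{-1}\int_0^\infty d\lambda\,\lambda^{-1/2}Q(Q+\lambda)^{-1}$.

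On the spectrum of $Q$ one has
\begin{equation}\label{2.17}
z^{1/2}=(1+z)(2+z+z^{-1})^{-1/2},
\end{equation}
which gives \eqref{2.15}. From $JQJ=Q^{-1}$ we get $U_\gamma J=JU_\gamma^{-1}$, and therefore
\[
\sgn(H_\gamma)=U_\gamma JQU_\gamma^{-1}=JU_\gamma^{-1}QU_\gamma^{-1}=J.
\]
Since $U_\gamma$ is an automorphism of $\cH_{1/2}$, \eqref{2.16} follows from \eqref{2.4}.

Finally, unitarity for real $\gamma$ shows that corresponding Taylor coefficients of $U_\gamma$ and $U_\gamma^{-1}$ are formally adjoint. By \eqref{2.2}, both Taylor series converge in $\cB(\cH)$ for $|\gamma|<\gamma_0$.
\end{proof}

Now we introduce the bounded forms on $\cH_{1/2}$
\begin{equation}\label{2.18}
\gh_\gamma(f,g)=\gt_\gamma\big(U_{\bar\gamma}^{-1}f,U_\gamma^{-1}g\big)=\sum_{n=0}^\infty\gamma^n\gh_n(f,g),\qquad
\gh_\gamma^{(N)}=\sum_{n=0}^N\gamma^n\gh_n .
\end{equation}
By Theorem \ref{t2.4}\,$(i)$, the series converges in norm for $|\gamma|<\gamma_0$. The passage from such analyticity to resolvent convergence is as in \cite{SS06}.

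\begin{theorem}\label{t2.5}
Assume Hypothesis \ref{h2.1}, and let $\gamma$ be real with $|\gamma|<\varrho<\gamma_0$. There is a constant $C$ such that the following holds whenever $\e_N:=C(|\gamma|/\varrho)^{N+1}<1$.\\
$(i)$ The form $\gh_\gamma^{(N)}(\cdot\,,J\,\cdot)$ on $\cH_{1/2}$ is closed and strictly positive. Its operator $Y_N$ commutes with $J$, so that $H_\gamma^{(N)}:=JY_N$ is self-adjoint.\\
$(ii)$ In the sense of forms,
\begin{equation}\label{2.19}
(1-\e_N)|H_\gamma|\le\big|H_\gamma^{(N)}\big|\le(1+\e_N)|H_\gamma|.
\end{equation}
In particular, all min-max values of $H_\gamma^{(N)}$ in $P_+\cH$ approximate those of $T_\gamma$ in $P_\gamma\cH$ with relative error at most $\e_N$.\\
$(iii)$ $H_\gamma^{(N)}$ converges to $H_\gamma$ in the norm resolvent sense, with
\begin{equation}\label{2.20}
\big\|\big(H_\gamma^{(N)}\big)^{-1}-H_\gamma^{-1}\big\|_{\cB(\cH)}\le\frac{\e_N}{1-\e_N}\big\|T_\gamma^{-1}\big\|_{\cB(\cH)}.
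\end{equation}
\end{theorem}

\begin{proof}
For real $\gamma$ one has $\gh_\gamma(f,g)=(f,H_\gamma g)_\cH$ if $g\in\dom(H_\gamma)$. By density and Theorem \ref{t2.4}\,$(ii)$,
\begin{equation}\label{2.21}
\gh_\gamma(f,Jf)=\big\||H_\gamma|^{1/2}f\big\|_\cH^2\ge c\|f\|_{1/2}^2,\quad f\in\cH_{1/2},
\end{equation}
for some $c=c(\gamma)>0$. Also, $\gh_\gamma$ is symmetric and $\gh_\gamma(Jf,g)=\gh_\gamma(f,Jg)$. Each $\gh_n$ inherits these two properties. Cauchy's estimates give $\|\gh_n\|\le C_\varrho\varrho^{-n}$. Together with \eqref{2.21}, this yields
\[
\big|\gh_\gamma^{(N)}(f,Jf)-\gh_\gamma(f,Jf)\big|\le\e_N\,\gh_\gamma(f,Jf)
\]
for a suitable $C$, which proves $(i)$ and $(ii)$. Inverting \eqref{2.19} gives
\[
(1+\e_N)^{-1}|H_\gamma|^{-1}\le Y_N^{-1}\le(1-\e_N)^{-1}|H_\gamma|^{-1},
\]
and \eqref{2.20} follows.
\end{proof}

\begin{remark}\label{r2.6}
The operators $U_\gamma$ and the forms $\gh_n$ depend only on $T_0$ and $W$. The number $\gamma_0$ depends also on the factorization and on the norm of $\cK$, and we are free to choose these.
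\end{remark}

\section{Applications to Dirac Operators with Coulomb Potentials}\label{s3}

From now on $\cH=L^2(\R^3)^4$ and $T_0=D_0$, so that $\cH_\sigma=H^\sigma(\R^3)^4$. Hardy's inequality gives
\begin{equation}\label{3.1}
\big\||x-R|^{-1}(D_0-is)^{-1}\big\|_{\cB(\cH)}\le2,\quad R\in\R^3,\ s\in\R .
\end{equation}
The choice $\cK=\cH$ thus gives $\gamma_0=1/2$ for the Coulomb potential. We now choose a better norm.

We recall the partial wave decomposition (cf.\ \cite[Sect.\ 4.6]{Th92}). The operator $\mathsf k=1+\boldsymbol\sigma\cdot(x\times(-i\nabla))$ in $L^2(S^2)^2$ has an orthonormal basis of eigenspinors $\Omega$, with eigenvalues $k\in\mathbb Z\setminus\{0\}$. It anticommutes with $\boldsymbol\sigma\cdot\omega$, where $x=r\omega$. The space $\cH$ is the orthogonal sum, over $\Omega$, of the spaces of spinors
\begin{equation}\label{3.2}
\psi(x)=\frac1r\begin{pmatrix}u(r)\,\Omega(\omega)\\-iv(r)\,(\boldsymbol\sigma\cdot\omega)\Omega(\omega)\end{pmatrix},\quad u,v\in L^2((0,\infty)),
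\end{equation}
and $D_0$ acts on $(u,v)$ as
\begin{equation}\label{3.3}
\begin{pmatrix}1&-\partial_r-k/r\\\partial_r-k/r&-1\end{pmatrix}.
\end{equation}
Letting $\mathsf k$ act on both two-spinor components of $\psi$, we define
\begin{equation}\label{3.4}
M=2\mathsf k(2\mathsf k+1)^{-1},\qquad\|\psi\|_M=\big\|M^{1/2}\psi\big\|_\cH .
\end{equation}
Then $2/3\le M\le2$, and $M$ commutes with multiplication by radial functions.

\begin{lemma}\label{l3.1}
For all $\psi\in H^1(\R^3)^4$ and $s\in\R$,
\begin{equation}\label{3.5}
\big\||x|^{-1}\psi\big\|_M\le\frac2{\sqrt3}\,\|(D_0-is)\psi\|_M .
\end{equation}
\end{lemma}

\begin{proof}
By orthogonality and density, it suffices to consider \eqref{3.2} with $u,v\in C_0^\infty((0,\infty))$. Norms and scalar products below are those of $L^2((0,\infty))$. On \eqref{3.2}, $M$ multiplies $u$ by $|k|/|k+\frac12|$ and $v$ by $|k|/|k-\frac12|$.

Put $\mu=1+is$ and $d=\partial_r-(2r)^{-1}$. Integration by parts gives $\Re(du,u/r)=0$, and likewise for $v$. The components of $(D_0-is)\psi$ are
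\[
f=(\bar\mu u-dv)-(k+\tfrac12)v/r,\qquad g=(du-\mu v)-(k-\tfrac12)u/r .
\]
With $X=\Re(u/r,\mu v)=\Re(\bar\mu u,v/r)$, we obtain
\begin{align*}
\|f\|^2&=\|\bar\mu u-dv\|^2+(k+\tfrac12)^2\|v/r\|^2-2(k+\tfrac12)X,\\
\|g\|^2&=\|du-\mu v\|^2+(k-\tfrac12)^2\|u/r\|^2+2(k-\tfrac12)X .
\end{align*}
The numbers $k\pm\frac12$ have the same sign, so $X$ cancels in the weighted sum:
\[
\frac{\|f\|^2}{|k+\frac12|}+\frac{\|g\|^2}{|k-\frac12|}\ge\big(k^2-\tfrac14\big)\bigg[\frac{\|u/r\|^2}{|k+\frac12|}+\frac{\|v/r\|^2}{|k-\frac12|}\bigg].
\]
Multiplying by $|k|$ and using $k^2-\frac14\ge\frac34$ gives \eqref{3.5}.
\end{proof}

The threshold $\sqrt3/2$ is classical in the question of self-adjointness of $D_\gamma$. Completing a square with the term $(2r)^{-1}$ is in the spirit of Schmincke's treatment \cite{Sc72} of that question. What matters here is that a single norm works for all $s$.

\begin{theorem}\label{t3.2}
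Let $W$ be a real radial function with $|W(x)|\le|x|^{-1}$. Then Theorems \ref{t2.4} and \ref{t2.5} hold for $D_0-\gamma W$ with $\gamma_0=\sqrt3/2$. In particular, $\gamma_{\rm DKH}\ge\sqrt3/2$, and the DKH Hamiltonians converge in the norm resolvent sense for all nuclear charges $Z\le118$.
\end{theorem}

\begin{proof}
Let $\cK$ be $L^2(\R^3)^4$ with the norm $\|\cdot\|_M$. Let $A=W$, and let $B^*:\cK\to\cH$ be the identity map. Multiplication by $|x|W(x)$ is a contraction in $\cK$, so \eqref{3.5} gives \eqref{2.1} with $\gamma_0=\sqrt3/2$. Finally, $118/137.036<0.862<\sqrt3/2$.
\end{proof}

Theorem \ref{t3.2} includes extended radial nuclei. For several nuclei we use one copy of $\cK$ for each of them.

\begin{theorem}\label{t3.3}
Let $W(x)=\sum_{j=1}^L\nu_j|x-R_j|^{-1}$ with $0<\nu_j<\sqrt3/2$. There is a $d_0$, depending only on $\nu_1,\dots,\nu_L$, with the following property. If $|R_j-R_l|\ge d_0$ for all $j\ne l$, then Hypothesis \ref{h2.1} holds with some $\gamma_0>1$. Thus Theorems \ref{t2.4} and \ref{t2.5} apply to $D_0-W$. If $\sum_j\nu_j<1/2$, no separation is needed.
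\end{theorem}

\begin{proof}
The last assertion follows from \eqref{3.1} with $\cK=\cH$.

In general, let $d=\min_{j\ne l}|R_j-R_l|\ge1$ and $V_j=|x-R_j|^{-1}$. Let $\chi_j$ be the indicator function of the ball of radius $d/4$ about $R_j$. Then $W_0=\sum_j\nu_j(1-\chi_j)V_j$ satisfies $0\le W_0\le4d^{-1}\sum_j\nu_j$. Let $\cK_j$ be $L^2(\R^3)^4$ with the norm \eqref{3.4} centered at $R_j$, and put $\cK=\cH\oplus\cK_1\oplus\dots\oplus\cK_L$,
\[
A\psi=\big(W_0^{1/2}\psi,\nu_1\chi_1V_1\psi,\dots,\nu_L\chi_LV_L\psi\big),\qquad
B^*F=W_0^{1/2}F_0+\sum_{j=1}^L\chi_jF_j .
\]
Then $W=B^*A$. We estimate the entries $K_{jl}(s)$, $0\le j,l\le L$, of $K(s)$, uniformly in $s$.

For $j\ge1$, Lemma \ref{l3.1} gives $\|K_{jj}(s)\|\le2\nu_j/\sqrt3$. By \eqref{3.1} and $\|R_0(s)\|\le1$, all entries with $j=0$ or $l=0$ are $O(d^{-1/2})$. For distinct $j,l\ge1$, choose a smooth $\eta$ with $\eta\chi_j=\chi_j$, $\eta\chi_l=0$, and $|\nabla\eta|\le C/d$. Then
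\[
\chi_jV_jR_0(s)\chi_l=\chi_jV_jR_0(s)[D_0,\eta]R_0(s)\chi_l=O(d^{-1}).
\]
Hence $\sup_s\|K(s)\|\le(2/\sqrt3)\max_j\nu_j+O(d^{-1/2})$, which is less than $1$ for large $d$.
\end{proof}

Finally, we consider $q$ electrons in the Furry picture, as in \cite{HS07}. Let $\cQ$ be the form domain of $\sum_{i=1}^q\Lambda_i$ in $\cH^{\otimes q}$, where the index $i$ refers to the $i$th factor. For fixed $e^2\ge0$, let $\mathfrak w_\gamma$ be the form of
\[
\sum_{i=1}^q(D_0-\gamma W)_i+e^2\sum_{i<l}|x_i-x_l|^{-1}.
\]
It is bounded on $\cQ$, by Kato's inequality $|x|^{-1}\le(\pi/2)\Lambda$. For real $\gamma$, its restriction to $\cQ\cap\bigwedge^qP_\gamma\cH$ defines the Furry Hamiltonian $\mathbf F_\gamma$. Put $\mathbf U_\gamma=U_\gamma^{\otimes q}$.

\begin{corollary}\label{c3.4}
Let $W$ and $\gamma_0$ be as in Theorem \ref{t3.2} or \ref{t3.3}, and let $\gamma$ be real with $|\gamma|<\gamma_0$. The Taylor polynomials in $\gamma$ of the form $\mathfrak w_\gamma(\mathbf U_{\bar\gamma}^{-1}\,\cdot\,,\mathbf U_\gamma^{-1}\,\cdot)$ on $\cQ\cap\bigwedge^qP_+\cH$ define, at all large orders, positive self-adjoint operators. These converge to $\mathbf U_\gamma\mathbf F_\gamma\mathbf U_\gamma^{-1}$ in the norm resolvent sense at a geometric rate.
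\end{corollary}

\begin{proof}
The space $\cQ$ is the intersection of the $q$ tensor products having one factor $\cH_{1/2}$ and all other factors $\cH$. By Theorem \ref{t2.4}\,$(i)$, $\mathbf U_\gamma^{\pm1}$ are analytic in $\cB(\cQ)$. So the form in question is analytic in $|\gamma|<\gamma_0$. For real $\gamma$ it is bounded below by $c\sum_i\Lambda_i$, by \eqref{2.21} and positivity of the repulsion. The proof of Theorem \ref{t2.5} now applies.
\end{proof}

\section{Divergence of the Expansion Near the Critical Coupling}\label{s4}

In this section $W=|x|^{-1}$. Since $D_\gamma$ has a distinguished self-adjoint realization with a gap at zero for all real $|\gamma|<1$, one might expect $\gamma_{\rm DKH}=1$. We show that this is false.

For $-1\le\gamma\le1$, put
\begin{equation}\label{4.1}
\delta=\sqrt{1-\gamma^2},\quad\tau=\frac\gamma{1+\delta},\quad a=\delta+i\gamma,\quad
G=2\,\bigg|\frac{\Gamma((1+a)/2)}{\Gamma(a/2)}\bigg|^2,
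\end{equation}
and
\begin{equation}\label{4.2}
\Delta(\gamma)=G+\tau+\frac2\pi(1+\tau G),\qquad
c(\gamma)=\frac4\pi\,\delta\,\frac{\Delta(-\gamma)}{\Delta(\gamma)} .
\end{equation}
The function $G$ is even, positive, and continuous on $[-1,1]$, and real analytic in $(-1,1)$. One has $G(0)=2/\pi$ and $G(\pm1)=\tanh(\pi/2)$. Hence $\Delta>0$ on $[0,1]$, while
\[
\Delta(-1)=\big(\tanh(\pi/2)-1\big)(1-2/\pi)<0 .
\]
We define $\gamma_*\in(0,1)$ as the smallest positive number with $\Delta(-\gamma_*)=0$. Then $c$ is real analytic in $(-\gamma_*,1)$ and has a pole at $-\gamma_*$. (The numerical value of $\gamma_*$ is not used.)

\begin{theorem}\label{t4.1}
One has $\gamma_{\rm DKH}\le\gamma_*<1$. Moreover, if $\gamma_*<\gamma<1$, then for infinitely many $N$ the form $\gh_\gamma^{(N)}$ is not bounded from below in $P_+\cH$.
\end{theorem}

The theorem rests on the following lemma, whose proof we postpone.

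\begin{lemma}\label{l4.2}
There is a bounded sequence $(f_j)$ in $P_+\cH_{1/2}$ such that $\|f_j\|_\cH\to0$ and $\gh_\gamma(f_j,f_j)\to c(\gamma)$ for all real $\gamma$ in a neighborhood of $0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t4.1}]
The functions $\gamma\mapsto\gh_\gamma(f_j,f_j)$ are analytic and uniformly bounded in $|\gamma|<1/2$. By Vitali's theorem, $\gh_n(f_j,f_j)$ converges to the $n$th Taylor coefficient $c_n$ of $c$. Hence $|c_n|\le C\|\gh_n\|$ with $C$ independent of $n$. Because of the pole at $-\gamma_*$, the series $\sum_nc_n\gamma^n$ has radius of convergence at most $\gamma_*$. So $\gamma_{\rm DKH}\le\gamma_*$.

Now fix $\gamma\in(\gamma_*,1)$ and let $s_N=\sum_{n\le N}c_n\gamma^n$. The series
\[
\sum_{N=0}^\infty s_Nz^N=\frac{c(\gamma z)}{1-z}
\]
has a radius of convergence in $(0,1)$, and its sum continues analytically along $[0,1)$. By Pringsheim's theorem, the $s_N$ cannot be eventually nonnegative. If $s_N<0$, then $\gh_\gamma^{(N)}(f_j,f_j)\to s_N<0$ while $\|f_j\|_\cH\to0$. So $\gh_\gamma^{(N)}$ is not bounded from below.
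\end{proof}

\begin{remark}\label{r4.3}
Expanding \eqref{4.2} gives
\[
\frac\pi4c(\gamma)=1-\frac12\Big(\frac\pi2+\frac2\pi\Big)\gamma+\frac18\Big(\frac\pi2-\frac2\pi\Big)^2\gamma^2+O(\gamma^3).
\]
The first- and second-order truncations first vanish at $\gamma\approx0.906$ and $\gamma\approx1.006$. These are the critical couplings of the Brown--Ravenhall and Jansen--Hess operators found in \cite{EPS96} and \cite{BSS02}, which provides an independent check of \eqref{4.2}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{l4.2}]
We work in a subspace \eqref{3.2} with $k=1$, and take $\gamma$ real with $|\gamma|<1/2$. In particular, $\delta>1/2$.

\smallskip
\noindent{\bf Step 1}: scale invariant solutions.

Dropping the mass terms in \eqref{3.3}, the equation $(\partial_t+D_\gamma)\psi=0$ becomes
\begin{equation}\label{4.3}
\partial_tu-\partial_rv=(v+\gamma u)/r,\qquad\partial_tv+\partial_ru=(u+\gamma v)/r .
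\end{equation}
Write $(r,t)=R(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$. For functions of $\theta$ alone, \eqref{4.3} reads
\[
u'=v+\gamma u-(u+\gamma v)\tan\theta,\qquad v'=u+\gamma v+(v+\gamma u)\tan\theta .
\]
Substitute $(u,v)=e^{\gamma\theta}(y_1+\tau y_2,-\tau y_1-y_2)$. Since $1-\gamma\tau=\delta$ and $\gamma-\tau=\delta\tau$, the system turns into
\[
y_1'=-y_2-\delta y_1\tan\theta,\qquad y_2'=-y_1+\delta y_2\tan\theta .
\]
It is solved by $(y_1,y_2)=(\cos\theta)^\delta(w,-w')$ whenever
\begin{equation}\label{4.4}
w''-2\delta\,w'\tan\theta=w .
\end{equation}
In the variable $\cos^2\theta$, \eqref{4.4} is the hypergeometric equation, with the solution
\[
w(\theta)={}_2F_1\big(a/2,\bar a/2;\delta+\tfrac12;\cos^2\theta\big).
\]
This function is smooth on $[0,\pi/2]$ and on $[-\pi/2,0]$. The connection formula at argument $1$ (see \cite[Sect.\ 15.8]{OLBC10}) gives
\[
w(\theta)=\Gamma(\delta+\tfrac12)\bigg[\frac{\Gamma(\frac12)}{|\Gamma((1+a)/2)|^2}+\frac{\Gamma(-\frac12)}{|\Gamma(a/2)|^2}\,|\theta|\bigg]+O(\theta^2).
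\]
Thus $w'(\pm0)/w(0)=\mp G$. We obtain solutions $Z_\pm(\theta)$ of \eqref{4.3} in $\pm t>0$, each equal to $(\cos\theta)^\delta$ times a function smooth on $0\le\pm\theta\le\pi/2$. After normalization, their values at $t=0$ are
\begin{equation}\label{4.5}
e_\pm(\gamma)=\big(1\pm\tau G,\,-\tau\mp G\big).
\end{equation}
These two vectors are linearly independent. Let $\mathsf s_\gamma$ be the $2\times2$ matrix with $\mathsf s_\gamma e_\pm(\gamma)=\pm e_\pm(\gamma)$.

\smallskip
\noindent{\bf Step 2}: the action of $S_\gamma$ near the nucleus.

Fix a real $\eta\in C_0^\infty((-2,-1))$ with $\int\eta^2=1$, and put $\eta_j(r)=j^{-1/2}\eta(j^{-1}\ln r)$. Then
\begin{equation}\label{4.6}
\int_0^\infty\frac{dr}r\,\eta_j^2=1,\qquad\int_0^\infty dr\,r|\eta_j'|^2\to0,\qquad\int_0^\infty dr\,\eta_j^2\to0 .
\end{equation}
For $e\in\C^2$, let $\psi_j[e]$ be the spinor \eqref{3.2} with $(u,v)=\eta_j(r)e$. Let $\varphi_j(t)$, $t\ge0$, be the spinor with $(u,v)=\eta_j(R)Z_+(\theta)$. Then $\varphi_j(0)=\psi_j[e_+(\gamma)]$.

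Since $\delta>1/2$, both $Z_+'$ and $Z_+/\cos\theta$ are square integrable in $\theta$. Hence, by \eqref{4.6}, the sequence $(\varphi_j)$ is bounded in $L^2((0,\infty);\cH_1)\cap H^1((0,\infty);\cH)$. Moreover, $(\partial_t+D_\gamma)\varphi_j$ contains only the mass term and terms with $\eta_j'$. So it tends to $0$ in $L^2((0,\infty);\cH)$.

With $\xi_j=(I-P_\gamma)\varphi_j$, expanding the square and integrating the cross term gives
\[
\big\||D_\gamma|^{1/2}\xi_j(0)\big\|_\cH^2\le\int_0^\infty dt\,\big\|(\partial_t-|D_\gamma|)\xi_j\big\|_\cH^2
\le\int_0^\infty dt\,\big\|(\partial_t+D_\gamma)\varphi_j\big\|_\cH^2\to0 .
\]
By \eqref{2.4}, $(I-P_\gamma)\psi_j[e_+(\gamma)]\to0$ in $\cH_{1/2}$. The same argument on $t<0$ shows that $P_\gamma\psi_j[e_-(\gamma)]\to0$ in $\cH_{1/2}$. By the trace theorem, $(\psi_j[e])_j$ is bounded in $\cH_{1/2}$ for $e=e_\pm(\gamma)$, and hence for all $e$.

For $Y\in\cB(\cH_{1/2})$ and a $2\times2$ matrix $\mathsf y$, write $Y\sim\mathsf y$ if
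\[
\big\|Y\psi_j[e]-\psi_j[\mathsf ye]\big\|_{1/2}\to0\ \text{ for all }e\in\C^2 .
\]
This relation is preserved by linear combinations, products, and simultaneous norm limits. We have shown that $S_\gamma\sim\mathsf s_\gamma$, and in particular $J\sim\mathsf s_0$. For small $\gamma$, the binomial series therefore gives
\begin{equation}\label{4.7}
U_\gamma^{-1}=(S_\gamma J)^{1/2}\sim(\mathsf s_\gamma\mathsf s_0)^{1/2}.
\end{equation}

\smallskip
\noindent{\bf Step 3}: evaluation of the limit.

Let $e^0=e_+(0)=(1,-2/\pi)$ and $f_j=P_+\psi_j[e^0]$. Then $(f_j)$ is bounded in $\cH_{1/2}$, $\|f_j\|_\cH\to0$, and $f_j-\psi_j[e^0]\to0$ in $\cH_{1/2}$.

Define $b$ and $b'$ by
\[
e^0-be_+(\gamma)\in\C e_-(\gamma),\qquad e_+(\gamma)-b'e^0\in\C e_-(0).
\]
From \eqref{4.5} one computes
\begin{equation}\label{4.8}
b=\frac{\Delta(-\gamma)}{2G(1-\tau^2)},\qquad b'=\frac\pi4\Delta(\gamma).
\end{equation}
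Both are close to $1$ for small $\gamma$. With $\mathsf q=\mathsf s_\gamma\mathsf s_0$, one has
\[
(1+\mathsf q)e^0=2be_+(\gamma),\qquad(2+\mathsf q+\mathsf q^{-1})e^0=(1+\mathsf s_0)(1+\mathsf s_\gamma)e^0=4bb'e^0 .
\]
So \eqref{2.17} gives $\mathsf q^{1/2}e^0=(b/b')^{1/2}e_+(\gamma)$.

Finally, for real $e=(e_1,e_2)$, \eqref{3.3} and \eqref{4.6} yield
\[
\gt_\gamma(\psi_j[e],\psi_j[e])\to-2e_1e_2-\gamma(e_1^2+e_2^2).
\]
For $e=e_+(\gamma)$ the right-hand side equals $2G(1-\tau^2)\delta$, because $\gamma=2\tau/(1+\tau^2)$ and $\delta=(1-\tau^2)/(1+\tau^2)$. Combining this with \eqref{2.18}, \eqref{4.7}, and \eqref{4.8}, we conclude that
\[
\gh_\gamma(f_j,f_j)\to\frac b{b'}\,2G(1-\tau^2)\delta=\frac4\pi\,\delta\,\frac{\Delta(-\gamma)}{\Delta(\gamma)}=c(\gamma).\qedhere
\]
\end{proof}

\end{document}
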